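\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
 \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
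 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded mean distortion: Liouville and cohomology]{Bounded mean distortion: the Liouville theorem, cohomology, and values of finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed, connected, oriented Riemannian $n$-manifold, and let $f \colon \R^n \to M$ be a non-constant mapping of finite distortion whose distortion has bounded $L^p$-averages over large balls centered at the origin. We show that if $p > 2(n-1)$, then
\[
 \dim H^k(M) \le \binom{n}{k} \quad \text{for every } k,
\]
and that if $p$ exceeds a dimensional constant, then $H^*(M)$ embeds into the exterior algebra of $\R^n$. Nothing is assumed about the growth of $f$. This carries the theorems of Prywes and of Heikkil\"a and Pankka beyond bounded distortion and, for these exponents, removes the hypothesis of finite lower order from a theorem of Pankka. The same conclusions hold for maps with a single value of finite distortion. They follow from a local a priori bound for the Jacobian in terms of the $L^p$-norm of the distortion.
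\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented Riemannian manifold of dimension $n \ge 2$, and $H^*(M)$ is its de Rham algebra. Given an open set $\Omega \subset \R^n$, a map $f \in W^{1,n}_\loc(\Omega, M)$ has \emph{finite distortion} if
\begin{equation}\label{eq:fd}
 \abs{Df(x)}^n \le K(x) J_f(x)
\end{equation}
almost everywhere for some measurable $K \colon \Omega \to [1,\infty)$. Here $\abs{Df}$ is the operator norm of the differential and $J_f$ is the Jacobian. When $K$ is bounded, $f$ is \emph{quasiregular}.

The manifold $M$ is \emph{quasiregularly elliptic} if it receives a non-constant quasiregular map from $\R^n$. Deciding which manifolds are elliptic is the manifold version of the problem behind the theorems of Liouville and Picard. Bonk and Heinonen \cite{BH} bounded the dimension of $H^*(M)$ for an elliptic $M$ in terms of $n$ and the distortion of the map. Prywes \cite{Pr} obtained the optimal bound $\dim H^k(M) \le \binom nk$. Heikkil\"a and Pankka \cite{HP} then showed that $H^*(M)$ embeds into $\wedge^* \R^n$ as a graded algebra.

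For unbounded $K$, the natural hypothesis is \emph{bounded mean distortion}. Writing $B_R$ for the ball of radius $R$ centered at the origin, this means that
\[
 \cK_p := \sup_{R \ge 1} \dashint_{B_R} K^p < \infty
\]
for a given $p \in [1,\infty)$. A bounded map $\R^n \to \R^n$ of finite distortion with $\cK_{n-1} < \infty$ is constant, and the exponent $n-1$ cannot be lowered; see Kangasniemi, Onninen, and Zhu \cite[Theorem 1.4 and Example 9.2]{KOZ}.

The deeper constancy theorems for mappings of finite distortion have needed a second hypothesis, which restricts the growth of the map. We say that $f$ has \emph{finite lower order} if
\[
 \liminf_{R \to \infty} \frac{1}{\log R} \log\Bigl(1 + \int_{B_R} \abs{J_f}\Bigr) < \infty.
\]
Rajala's version \cite{Ra} of the Rickman--Picard theorem assumes finite lower order. So does Pankka's version \cite{Pa} of the Bonk--Heinonen theorem, in which the bound on the cohomology depends on the mean distortion and on the order. The reason is that such proofs take place on balls where the measure $J_f\,dx$ is large and doubling. For a rapidly growing map, these balls are tiny compared with their distance to the origin, and $\cK_p$ gives no uniform control of the distortion on them.

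\subsection{The Liouville theorem for closed manifolds}

Our main result is that the cohomological obstructions hold with no growth hypothesis, and in their optimal form. When $4$ divides $n$, we let $b^+(M)$ and $b^-(M)$ be the numbers of positive and negative squares of the intersection form on $H^{n/2}(M)$.

\begin{thm}\label{thm:main}
For every $n \ge 2$ there is a constant $p_0(n) < \infty$ with the following property. Let $f \in W^{1,n}_\loc(\R^n, M)$ be a non-constant mapping of finite distortion with $\cK_p < \infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $p > 2(n-1)$, then
 \begin{equation}\label{eq:betti}
  \dim H^k(M) \le \binom nk \ \text{ for all } k,
  \qquad
  b^\pm(M) \le \frac12 \binom{n}{n/2} \ \text{ if } 4 \mid n.
 \end{equation}
 \item If $p > p_0(n)$, then there is an embedding of graded algebras $H^*(M) \to \wedge^*\R^n$.
 \item If $p > n-1$ and $f$ has finite lower order, then there is such an embedding as well.
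\end{enumerate}
\end{thm}

To our knowledge, parts (i) and (ii) are the first bounds on the cohomology in all degrees for maps of bounded mean distortion and arbitrary growth. They do not depend on the size of $\cK_p$, and the torus shows that \eqref{eq:betti} is optimal. Each of the three parts is false for every $p < n-1$; see Example \ref{ex:small_p}. We have not determined the least exponent in (i) or (ii). In particular, (i) is left open for $p = n-1$, and for maps of infinite lower order when $n-1 < p \le 2(n-1)$.

In dimension four, the topological classification of simply connected elliptic manifolds in \cite{HP} thus remains unchanged in the larger class of maps.

\begin{cor}\label{cor:four}
Let $M$ be a closed simply connected smooth $4$-manifold which receives a non-constant mapping of finite distortion from $\R^4$ with $\cK_p < \infty$ for some $p > 6$. Then $M$ is homeomorphic to
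\[
 \#^k (S^2 \times S^2) \quad \text{or} \quad \#^i \C P^2 \,\#^j \overline{\C P^2},
 \qquad i,j,k \in \{0,1,2,3\}.
\]
\end{cor}

Every manifold on this list is quasiregularly elliptic by the work of Piergallini and Zuddas \cite{PZ}, so the list is exact.

\subsection{Values of finite distortion}

Following \cite{KOZ}, we say that $f$ has a \emph{value of finite distortion} at $y_0 \in M$ with data $(K,\Sigma)$ if $\Sigma \ge 0$ is measurable and
\begin{equation}\label{eq:value}
 \abs{Df}^n \le K J_f + \Sigma \dist(f, y_0)^n
\end{equation}
almost everywhere. Such maps satisfy single-value versions of Reshetnyak's theorem and of the Liouville theorem \cite[Theorems 1.2 and 1.3]{KOZ}. For constant $K$, cohomological obstructions were found by Heikkil\"a and Kangasniemi \cite{HK}. Our second result allows $K$ to vary.

\begin{thm}\label{thm:values}
Let $f \in W^{1,n}_\loc(\R^n, M)$ be continuous and have a value of finite distortion at $y_0 \in M$ with data $(K,\Sigma)$. Suppose that
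\[
 \cK_p < \infty \quad \text{and} \quad \frac{\Sigma}{K} \in L^1(\R^n) \cap L^q_\loc(\R^n),
 \quad \text{where } p^{-1} + q^{-1} < 1.
\]
If $y_0 \in f(\R^n)$ and $f \not\equiv y_0$, then assertions \textup{(i)--(iii)} of Theorem \ref{thm:main} hold.
\end{thm}

\subsection{An a priori bound}

Behind these theorems is a local estimate. To state it, we measure how far $H^*(M)$ is from embedding into $\wedge^*\R^n$. Let $v \in H^n(M)$ be the class of $\vol_M$, and fix a homogeneous basis $\cB$ of $\bigoplus_{k \ge 1} H^k(M)$ containing $v$. For a degree-preserving linear map $\Phi \colon \bigoplus_{k \ge 1} H^k(M) \to \wedge^*\R^n$, put
\[
 \norm{\Phi} = \max_{c \in \cB} \abs{\Phi(c)},
 \qquad
 \delta(\Phi) = \max_{c,c' \in \cB} \abs{\Phi(cc') - \Phi(c) \wedge \Phi(c')}.
\]

\begin{defn}
Let $0 < \gamma \le 1$. The manifold $M$ is \emph{$\gamma$-obstructed} if there is a constant $C$ such that $\abs{\Phi(v)} \le C\delta(\Phi)^\gamma$ whenever $\norm{\Phi} \le 1$.
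\end{defn}

A manifold which violates \eqref{eq:betti} is $1$-obstructed, and a manifold whose cohomology does not embed is $\gamma(n)$-obstructed for some $\gamma(n) > 0$; see Lemma \ref{lem:algebra}. We state the estimate for the \emph{distortion inequality with defect}
\begin{equation}\label{eq:defect}
 \abs{Df}^n \le K (J_f + \sigma), \qquad \sigma \ge 0,
\end{equation}
which contains both \eqref{eq:fd} and \eqref{eq:value}.

\begin{thm}\label{thm:apriori}
Let $M$ be $\gamma$-obstructed and let $2(n-1)/\gamma < p < \infty$. There are constants $b = b(n,p,\gamma)$ and $C = C(M,p,\gamma)$ such that every solution $f \in W^{1,n}_\loc(B_{2R}, M)$ of \eqref{eq:defect} satisfies
\[
 \int_{B_R} (J_f + \sigma) \le \Bigl(1 + \int_{B_{2R}} \sigma\Bigr)^2
 \exp\biggl( C \Bigl(\dashint_{B_{2R}} K^p\Bigr)^{b/p} \biggr).
\]
\end{thm}

As in Schottky's theorem, the size of the map is limited by the topology of the target. Since the dependence on $K$ is explicit, we also learn how badly an obstructed manifold fails to be elliptic.

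\begin{cor}\label{cor:growth}
Let $M$, $p$, and $b$ be as in Theorem \ref{thm:apriori}. If $f \in W^{1,n}_\loc(\R^n, M)$ is a non-constant mapping of finite distortion with $K \in L^p_\loc(\R^n)$, then there is a $c > 0$ such that, for all large $R$,
\[
 \sup_{1 \le r \le R} \Bigl(\dashint_{B_r} K^p\Bigr)^{1/p} \ge c (\log R)^{1/(b+1)}.
\]
\end{cor}

A power of $\log R$ is the correct scale for every obstructed manifold, as Example \ref{ex:log} shows.

\subsection{Methods and other notable results}

The proofs in \cite{Pr, HP} pass to a weak limit of normalized pull-back forms. We use that approach for part (iii) of Theorem \ref{thm:main}. For parts (i) and (ii), the distortion on the relevant balls may tend to infinity, and we replace the limit by the following inequality, in which no distortion appears. Here $J_f^\pm = \max(\pm J_f, 0)$.

\begin{thm}\label{thm:log}
Let $M$ be $\gamma$-obstructed and let $n^2/(n+1) < s < n$. If $f \in W^{1,n}(B_6, M)$ and $T \ge \max(2, \norm{Df}_{L^s(B_6)})$, then
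\[
 \norm{J_f^+}_{L^{s/n}(B_2)} \le C(M,s,\gamma) \Bigl( \frac{T^n}{\log^\gamma T} + \norm{J_f^-}_{L^1(B_6)} \Bigr).
\]
\end{thm}

The idea that a cohomological obstruction costs a power of a logarithm is due to Berdnikov, Guth, and Manin \cite{BGM}. They used Littlewood--Paley theory and real algebraic geometry to bound the degree of $L$-Lipschitz maps into such manifolds by $CL^n(\log L)^{-\alpha}$. In our setting, $Df$ is controlled only in $L^s$ with $s < n$, so the Jacobian is not even controlled in $L^1$. We therefore work in $L^{s/n}$, by means of a div-curl estimate in the spirit of \cite{CLMS} which sums over all scales. The exponent $\gamma = 1$ that this gives for the Betti numbers is what produces the threshold $2(n-1)$.

The logarithmic gain is then set against the loss in distortion. Borel's growth lemma and a one-dimensional maximal function provide a radius at which the mass $A$ of the Jacobian at most doubles across a shell of width $\theta = (\log A)^{-1-\eps}$, while the averages of $K^p$ on Whitney balls are at most $C\theta^{1-n}$. We use the distortion inequality twice, and so lose a factor $\theta^{-2(n-1)/p}$. The gain $(\log A)^{-\gamma}$ wins when $p > 2(n-1)/\gamma$.

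\section{Preliminaries}

We write $S_r = \partial B_r$, and use the notation $\norm{\cdot}_{L^r}$ also for $0 < r < 1$. The relation $X \lesssim Y$ means that $X \le CY$, where $C$ depends only on $M$, on the exponents, and on fixed auxiliary choices. We let $\cM$ be the Hardy--Littlewood maximal operator, and put $\cM_u h = (\cM \abs{h}^u)^{1/u}$.

\subsection{Sobolev forms}

Sobolev maps into $M$ are defined through an isometric embedding of $M$ into a Euclidean space. If $f \in W^{1,n}_\loc(\Omega, M)$ and $a$ is a smooth $k$-form on $M$, then $\abs{f^*a} \le C(a)\abs{Df}^k$, and $df^*a = f^*da$ weakly when $k \le n-1$. This follows by extending $a$ to the ambient space and mollifying $f$. Mollification also gives the following two facts.
\begin{itemize}
 \item If $\theta \in W^{1,n/k}_\loc$ is a $(k-1)$-form, $\beta \in L^{n/l}_\loc$ is a closed $l$-form, and $k + l \le n$, then $d(\theta \wedge \beta) = d\theta \wedge \beta$.
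 \item If $\xi$ is an $(n-1)$-form with $\xi, d\xi \in L^1(B_R)$, then $\int_{B_r} d\xi = \int_{S_r} \xi$ for a.e.\ $r < R$.
\end{itemize}

We use the homotopy operator $\cT$ of Iwaniec and Lutoborski \cite{IL} on a ball. It is linear and bounded from $L^q$ to $W^{1,q}$ for every $1 < q < \infty$, and $d\cT\alpha = \alpha$ for closed forms $\alpha$ of positive degree.

For $c \in H^k(M)$, let $a_c$ be the harmonic form representing $c$, so that $a_v = \vol_M$. For $c, c' \in \cB$ with $\deg c + \deg c' \le n$, we fix a smooth form $\tau_{c,c'}$ with
\begin{equation}\label{eq:tau}
 a_{cc'} - a_c \wedge a_{c'} = d\tau_{c,c'}.
\end{equation}

\subsection{The distortion inequality}

Given a solution of \eqref{eq:defect}, we always write
\[
 m = J_f + \sigma, \qquad \mu(U) = \int_U m.
\]
Then $m \ge 0$ and $J_f^- \le \sigma$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \norm{Df}_{L^t(U)}^n \le \norm{K}_{L^p(U)} \norm{m}_{L^r(U)}
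 \qquad \text{if } \frac nt = \frac1p + \frac1r.
\end{equation}
The map $x \mapsto f(x_0 + \rho x)$ satisfies \eqref{eq:defect} with data $K(x_0 + \rho x)$ and $\rho^n \sigma(x_0 + \rho x)$. Hence $\mu$, the integrals of $\sigma$, and the averages of $K^p$ are preserved under rescaling.

\subsection{Obstructed manifolds}

We recall the effective \L ojasiewicz inequality \cite{So}. Let $F$ and $G$ be real polynomials of degree at most $d$ in $N$ variables, and suppose that $G$ vanishes on the zero set of $F$. Then $\abs{G}^L \le C\abs{F}$ on any given closed ball, with an exponent $L \ge 1$ that depends only on $d$ and $N$.

\begin{lem}\label{lem:algebra}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
 \item If $M$ violates \eqref{eq:betti}, then $M$ is $1$-obstructed.
 \item There is a $\gamma(n) \in (0,1]$ such that if $H^*(M)$ does not embed into $\wedge^*\R^n$, then $M$ is $\gamma(n)$-obstructed.
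 \item An obstructed manifold is not a rational homology sphere.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a norm on $H^*(M)$. Suppose first that $\dim H^k(M) > \binom nk$. Any $\Phi$ then annihilates a unit vector $c \in H^k(M)$. Poincar\'e duality gives a $c' \in H^{n-k}(M)$ with $cc' = v$ and $\abs{c'} \lesssim 1$. Hence
\[
 \abs{\Phi(v)} = \abs{\Phi(cc') - \Phi(c) \wedge \Phi(c')} \lesssim \delta(\Phi).
\]
Suppose next that the intersection form is definite on a subspace $V \subset H^{n/2}(M)$ with $\dim V > \frac12\binom{n}{n/2}$. The subspace $dx_1 \wedge (\wedge^{n/2-1}\R^n)$ of $\wedge^{n/2}\R^n$ has codimension $\frac12\binom{n}{n/2}$, so it contains $\Phi(c)$ for some unit vector $c \in V$. Then $\Phi(c) \wedge \Phi(c) = 0$, while $c^2 = \ell v$ with $\abs{\ell} \gtrsim 1$. Again $\abs{\Phi(v)} \lesssim \delta(\Phi)$, which proves (a).

In (b), we may assume by (a) that $\dim H^k(M) \le \binom nk$ for all $k$. The space of maps $\Phi$ then has dimension at most $4^n$. If $\delta(\Phi) = 0$, then $\Phi$ extends to a homomorphism of graded algebras. If also $\Phi(v) \ne 0$, then this homomorphism is injective by Poincar\'e duality. Thus the polynomial $G = \abs{\Phi(v)}^2$ vanishes on the zero set of the quartic polynomial
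\[
 F = \sum_{c,c' \in \cB} \abs{\Phi(cc') - \Phi(c) \wedge \Phi(c')}^2,
\]
and the \L ojasiewicz inequality gives (b). Finally, for a rational homology sphere, the map given by $\Phi(v) = \vol_n$ has $\delta(\Phi) = 0$. This proves (c).
\end{proof}

\subsection{A Caccioppoli inequality}

The following estimate is the usual substitute for boundedness of the map when the target has cohomology in an intermediate degree; compare \cite{BH, Pr}. Working on spheres lets us use any exponent above $n-1$.

\begin{lem}\label{lem:cacc}
Suppose that $M$ is not a rational homology sphere. Let $n-1 < t \le n$, and let $\omega$ be a smooth $n$-form on $M$. For every $f \in W^{1,n}(B_2, M)$ there is a $\rho \in (1,2)$ such that
\[
 \Bigl\lvert \int_{B_\rho} f^*\omega \Bigr\rvert \le C(M,t,\omega) (e^n + e^{n-1}),
 \qquad \text{where } e = \norm{Df}_{L^t(B_2 \setminus B_1)}.
\]
\end{lem}

\begin{proof}
By Poincar\'e duality, $\omega = a \wedge a' + d\tau$ with closed forms $a$ and $a'$ of degrees $k, l \ge 1$, where $k + l = n$. Define $q \in (1,\infty)$ by $1/q = 1 - l/t$. Then
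\begin{equation}\label{eq:sphere_exponents}
 \frac kt - \frac1q = \frac nt - 1 < \frac{1}{n-1}.
\end{equation}

Let $\alpha$ and $\beta$ be smooth closed forms of degrees $k$ and $l$ in a ball containing $\overline{B_\rho}$, where $1 < \rho < 2$. Both are exact. By \eqref{eq:sphere_exponents} and the Sobolev--Poincar\'e inequality for forms on a closed manifold \cite{GT}, the restriction of $\alpha$ to $S_\rho$ has a primitive $\theta$ with $\norm{\theta}_{L^q(S_\rho)} \lesssim \norm{\alpha}_{L^{t/k}(S_\rho)}$. Since $\beta$ is exact, the integral of $\theta \wedge \beta$ over $S_\rho$ does not depend on the choice of the primitive. Stokes' theorem therefore yields
\[
 \Bigl\lvert \int_{B_\rho} \alpha \wedge \beta \Bigr\rvert
 = \Bigl\lvert \int_{S_\rho} \theta \wedge \beta \Bigr\rvert
 \lesssim \norm{\alpha}_{L^{t/k}(S_\rho)} \norm{\beta}_{L^{t/l}(S_\rho)}.
\]
By mollification, the resulting inequality holds for $\alpha = f^*a$ and $\beta = f^*a'$ for a.e.\ $\rho$. Moreover, $\int_{B_\rho} f^*d\tau = \int_{S_\rho} f^*\tau$ for a.e.\ $\rho$. It remains to choose such a $\rho$ with $\norm{Df}_{L^t(S_\rho)} \le 2e$.
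\end{proof}

\section{A commutator estimate for closed forms}

Fix a Schwartz function $\varphi \ge 0$ with $\int \varphi = 1$ and $\varphi(0) > 0$ whose Fourier transform is supported in $B_1$. The squared modulus of a suitable band-limited function has these properties. For $j \in \Z$, put
\[
 \varphi_j(x) = 2^{jn}\varphi(2^j x), \qquad P_j h = \varphi_j * h,
\]
and define
\[
 \cC_j(\alpha,\beta) = P_j(\alpha \wedge \beta) - P_j\alpha \wedge P_j\beta.
\]
The next proposition says that averaging commutes with the wedge product of closed forms, up to errors which are summable over all scales.

\begin{prop}\label{prop:commutator}
Let $n^2/(n+1) < s < n$, and let $k,l \ge 1$ with $k + l \le n$. Let $\alpha \in L^{n/k}$ and $\beta \in L^{n/l}$ be compactly supported closed forms on $\R^n$ of degrees $k$ and $l$. Then
\[
 \Bigl\lVert \sum_{j \in \Z} \abs{\cC_j(\alpha,\beta)} \Bigr\rVert_{L^{s/(k+l)}}
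 \lesssim \norm{\alpha}_{L^{s/k}} \norm{\beta}_{L^{s/l}}.
\]
\end{prop}

We use two standard tools. The first is Peetre's inequality \cite[Theorem 1.3.1]{Tr}: if $0 < u \le 1$ and $h$ is a Schwartz function with spectrum in $B_{2^{i+5}}$, then
\begin{equation}\label{eq:peetre}
 \abs{h(x-y)} + 2^{-i}\abs{\nabla h(x-y)} \lesssim (1 + 2^i\abs{y})^{n/u} \cM_u h(x).
\end{equation}
The second is the Fefferman--Stein theorem \cite{FS}, by which $\cM$ is bounded on $L^{q}(\ell^{q'})$ for all $q, q' \in (1,\infty)$.

\begin{proof}[Proof of Proposition \ref{prop:commutator}]
By mollification and Fatou's lemma, we may assume that $\alpha$ and $\beta$ are smooth. Let $\alpha = \sum_i \alpha_i$ and $\beta = \sum_i \beta_i$ be Littlewood--Paley decompositions into closed forms with spectra in $\{2^{i-1} \le \abs{\xi} \le 2^{i+1}\}$. Both series converge absolutely and uniformly. Put
\[
 U_i = \cM\abs{\alpha_i}, \quad V_i = \cM\abs{\beta_i}, \quad
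 U = \Bigl(\sum_i U_i^2\Bigr)^{1/2}, \quad V = \Bigl(\sum_i V_i^2\Bigr)^{1/2},
\]
and let $r = s/(k+l)$. Since $s > n-1$, both $s/k$ and $s/l$ exceed $1$. The theorems of Littlewood--Paley and Fefferman--Stein therefore give
\begin{equation}\label{eq:UV}
 \norm{UV}_{L^r} \le \norm{U}_{L^{s/k}} \norm{V}_{L^{s/l}}
 \lesssim \norm{\alpha}_{L^{s/k}} \norm{\beta}_{L^{s/l}}.
\end{equation}
We split the sum $\cC_j(\alpha,\beta) = \sum_{i,i'} \cC_j(\alpha_i,\beta_{i'})$ into two parts.

Suppose first that $i, i' \le j+4$. By \eqref{eq:peetre} with $u = 1$,
\[
 \abs{\alpha_i(x-y) - \alpha_i(x)} \lesssim 2^{i-j}(1 + 2^j\abs{y})^{n+1} U_i(x),
\]
and similarly for $\beta_{i'}$. Subtracting constant forms from the arguments does not change $\cC_j$, so
\[
 \abs{\cC_j(\alpha_i,\beta_{i'})} \lesssim 2^{i-j} U_i \cdot 2^{i'-j} V_{i'}.
\]
By the Cauchy--Schwarz inequality in $j$ and Young's inequality for sequences, the sum of these terms over $j$, $i$, and $i'$ is at most $CUV$.

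Suppose then that $\max(i,i') > j+4$. Comparing spectra, we see that $P_j\alpha_i \wedge P_j\beta_{i'} = 0$, and that $P_j(\alpha_i \wedge \beta_{i'}) = 0$ unless $\abs{i-i'} \le 3$. In the remaining case we have $i > j$. Since $\alpha_i$ is closed, $\alpha_i = 2^{-i} d\tilde\alpha_i$, where $\tilde\alpha_i = 2^i d^*\Delta^{-1}\alpha_i$ and $\Delta$ is the Hodge Laplacian. The form $\tilde\alpha_i$ is the convolution of $\alpha_i$ with an $L^1$-normalized dilate of a fixed Schwartz kernel, so $\abs{\tilde\alpha_i} \lesssim U_i$. Since $\beta_{i'}$ is closed,
\[
 \alpha_i \wedge \beta_{i'} = 2^{-i} dh_{ii'}, \qquad h_{ii'} = \tilde\alpha_i \wedge \beta_{i'},
\]
where $h_{ii'}$ has spectrum in $B_{2^{i+5}}$ and $\abs{h_{ii'}} \lesssim U_i V_{i'}$.

As $r > n/(n+1)$, we may fix $u$ with $n/(n+1) < u < \min(1,r)$. Then $\lambda := n(1/u - 1) < 1$. We write $\abs{h_{ii'}} = \abs{h_{ii'}}^u \abs{h_{ii'}}^{1-u}$ and apply \eqref{eq:peetre} to the second factor. This gives
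\begin{align*}
 \abs{\cC_j(\alpha_i,\beta_{i'})(x)}
 &\lesssim 2^{-i} \int \abs{\nabla\varphi_j(y)} \abs{h_{ii'}(x-y)} \, dy \\
 &\lesssim 2^{-i} \bigl(\cM_u h_{ii'}(x)\bigr)^{1-u}
  \int \abs{\nabla\varphi_j(y)} (1 + 2^i\abs{y})^{\lambda} \abs{h_{ii'}(x-y)}^u \, dy \\
 &\lesssim 2^{-(1-\lambda)(i-j)} \cM_u h_{ii'}(x).
\end{align*}
The last bound is summable over $j < i$. Finally, the Fefferman--Stein theorem in $L^{r/u}(\ell^{1/u})$ yields
\[
 \Bigl\lVert \sum_{\abs{i-i'} \le 3} \cM_u h_{ii'} \Bigr\rVert_{L^r}
 \lesssim \Bigl\lVert \sum_{\abs{i-i'} \le 3} \abs{h_{ii'}} \Bigr\rVert_{L^r}
 \lesssim \norm{UV}_{L^r}.
\]
The claim now follows from \eqref{eq:UV}.
\end{proof}

\section{The logarithmic estimate}

In this section we prove Theorem \ref{thm:log}. We fix $f$, $s$, and $T$ as in its statement, and let $N = \lfloor \log_2 T \rfloor \ge 1$.

\subsection{Averaged pull-backs}

Choose smooth cutoff functions $\zeta_0$ and $\zeta$ with values in $[0,1]$, compactly supported in $B_6$ and $B_5$, and equal to $1$ on $B_5$ and $B_4$, respectively. Let $\cT$ be the homotopy operator of $B_6$. For $c \in H^k(M)$, we define compactly supported forms on $\R^n$ by
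\begin{align*}
 \theta_c &= \zeta_0 \, \cT f^*a_c, & \alpha_c &= d\theta_c && \text{if } 1 \le k \le n-1,\\
 \theta_c &= 0, & \alpha_c &= \zeta f^*a_c && \text{if } k = n.
\end{align*}
They depend linearly on $c$. If $k \le n-1$, then $\alpha_c \in L^{n/k}$ is closed and agrees with $f^*a_c$ on $B_5$. If moreover $c \in \cB$, then
\begin{equation}\label{eq:theta}
 \norm{\alpha_c}_{L^{s/k}} + \norm{\theta_c}_{W^{1,s/k}} \lesssim T^k.
\end{equation}
For $x \in B_3$ and $1 \le j \le N$, we obtain a degree-preserving linear map $\Phi_j^x$ by setting $\Phi_j^x(c) = P_j\alpha_c(x)$. In particular,
\[
 \Phi_j^x(v) = P_j(\zeta J_f)(x) \vol_n.
\]

\begin{lem}\label{lem:defects}
Let $c, c' \in \cB$ have degrees $k$ and $l$ with $k + l \le n$, and put
\[
 D_{c,c'}(x) = \sum_{j=1}^N \abs{\Phi_j^x(cc') - \Phi_j^x(c) \wedge \Phi_j^x(c')}.
\]
Then $\norm{D_{c,c'}}_{L^{s/(k+l)}(B_3)} \lesssim T^{k+l}$.
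\end{lem}

\begin{proof}
Let $\tau = \tau_{c,c'}$ and $w = \theta_{cc'} - \theta_c \wedge \alpha_{c'}$. We claim that
\[
 \alpha_{cc'} - \alpha_c \wedge \alpha_{c'} = \zeta \, df^*\tau + (1-\zeta) \, dw.
\]
If $k + l < n$, then the left-hand side equals $dw$ everywhere, and equals $df^*\tau$ on $B_5$ by \eqref{eq:tau}. If $k + l = n$, then $\alpha_{cc'} = \zeta(\alpha_c \wedge \alpha_{c'} + df^*\tau)$ and $dw = -\alpha_c \wedge \alpha_{c'}$. The claim follows in both cases, and hence
\begin{equation}\label{eq:three_terms}
 \Phi_j^x(cc') - \Phi_j^x(c) \wedge \Phi_j^x(c')
 = \bigl[ \cC_j(\alpha_c,\alpha_{c'}) + P_j(\zeta \, df^*\tau) + P_j((1-\zeta) \, dw) \bigr](x).
\end{equation}

The sum over $j$ of the first terms on the right has the required bound by Proposition \ref{prop:commutator} and \eqref{eq:theta}.

For the second terms, an integration by parts gives
\[
 \abs{P_j(\zeta \, df^*\tau)} \lesssim 2^j \cM\bigl(\abs{Df}^{k+l-1}\chi_{B_6}\bigr).
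\]
We have $\sum_{j \le N} 2^j \le 2T$ and $s/(k+l-1) > 1$. The sum of these terms thus has norm at most $CT^{k+l}$ in $L^{s/(k+l-1)}$, and hence also in $L^{s/(k+l)}(B_3)$.

For the third terms, note that $k/s - 1/n < 1 - l/s$. The Sobolev embedding and \eqref{eq:theta} therefore give $\norm{w}_{L^1} \lesssim T^{k+l}$. If $x \in B_3$, then the function $y \mapsto \varphi_j(x-y)(1-\zeta(y))$ vanishes on $B_4$, and the rapid decay of $\varphi$ bounds its gradient by $C2^{-j}$. Thus $\abs{P_j((1-\zeta) \, dw)} \lesssim 2^{-j}T^{k+l}$ on $B_3$. This is summable in $j$.
\end{proof}

\subsection{Using the obstruction}

We now apply the definition of an obstructed manifold at every point and at each of the $N$ scales.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\Lambda(x)$ be the maximum of the following finitely many quantities: the number $1$, the numbers $(\cM\abs{\alpha_c}(x))^{1/\deg c}$ for $c \in \cB \setminus \{v\}$, and the numbers $D_{c,c'}(x)^{1/(\deg c + \deg c')}$ from Lemma \ref{lem:defects}. By that lemma, \eqref{eq:theta}, and the maximal theorem,
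\begin{equation}\label{eq:Lambda}
 \norm{\Lambda}_{L^s(B_3)} \lesssim T.
\end{equation}

Fix $x \in B_3$ with $\Lambda(x) < \infty$. For $c \in \cB \setminus \{v\}$ we have $\abs{\Phi_j^x(c)} \lesssim \Lambda(x)^{\deg c}$. By Lemma \ref{lem:algebra}(c) and Poincar\'e duality, $v$ is a multiple of the product of two elements $c, c' \in \cB \setminus \{v\}$. Using $D_{c,c'} \le \Lambda^n$, we see that also $\abs{\Phi_j^x(v)} \lesssim \Lambda(x)^n$. Hence there is a constant $C_0 \ge 1$ such that the maps
\[
 \Psi_j(c) = (C_0\Lambda(x))^{-k} \Phi_j^x(c), \qquad c \in H^k(M),
\]
satisfy
\[
 \norm{\Psi_j} \le 1 \quad \text{for } 1 \le j \le N,
 \qquad \text{and} \qquad
 \sum_{j=1}^N \delta(\Psi_j) \lesssim 1.
\]
Since $M$ is $\gamma$-obstructed and $\gamma \le 1$, it follows that
\[
 \frac1N \sum_{j=1}^N \abs{\Psi_j(v)} \lesssim \frac1N \sum_{j=1}^N \delta(\Psi_j)^\gamma \lesssim N^{-\gamma}.
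\]
Let $P = N^{-1}\sum_{j=1}^N P_j$. We have shown that
\begin{equation}\label{eq:pointwise}
 P(\zeta J_f^+) \le C N^{-\gamma}\Lambda^n + P(\zeta J_f^-) \qquad \text{a.e.\ in } B_3.
\end{equation}

The operator $P$ is convolution with a probability density, which gives the ball $B_1$ mass at least $c_0 = \int_{B_1}\varphi > 0$. The exponent $r = s/n$ is less than $1$, so Jensen's inequality yields
\[
 \int_{B_3} \bigl(P(\zeta J_f^+)\bigr)^r
 \ge \int_{B_3} P\bigl((\zeta J_f^+)^r\bigr)
 \ge c_0 \int_{B_2} (J_f^+)^r.
\]
On the other hand, $\norm{P(\zeta J_f^-)}_{L^r(B_3)} \lesssim \norm{J_f^-}_{L^1(B_6)}$. Taking $L^r(B_3)$-norms in \eqref{eq:pointwise} and using \eqref{eq:Lambda} completes the proof.
\end{proof}

\section{The a priori bound}

We first combine Theorem \ref{thm:log} with the distortion inequality on a single ball.

\begin{lem}\label{lem:local}
Let $M$ be $\gamma$-obstructed and let $2(n-1) < p < \infty$. Let $B$ be a ball, and let $f \in W^{1,n}(6B, M)$ satisfy \eqref{eq:defect}. If $\dashint_{6B} K^p \le \kappa^p$ and $T_0 \ge 2$, then
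\[
 \mu(B) \lesssim \frac{\kappa^2}{\log^\gamma T_0} \, \mu(6B) + \kappa \Bigl( T_0^n + \int_{6B} \sigma \Bigr).
\]
\end{lem}

\begin{proof}
We may assume that $B = B_1$, and we note that $\kappa \ge 1$. Put
\[
 s = \frac{np}{p+1}, \qquad t = \frac{np}{p+2}.
\]
Since $p > 2(n-1) \ge n$, we have $s > n^2/(n+1)$ and $t > n-1$.

Let $E = \norm{Df}_{L^s(B_6)}$. By \eqref{eq:holder} with $r = 1$, we have $E^n \lesssim \kappa\mu(B_6)$. We apply Theorem \ref{thm:log} with $T = \max(T_0, E)$. Since $m \le J_f^+ + \sigma$ and $J_f^- \le \sigma$, we obtain
\[
 \norm{m}_{L^{s/n}(B_2)} \lesssim \frac{\kappa\mu(B_6)}{\log^\gamma T_0} + T_0^n + \int_{B_6}\sigma.
\]
A second use of \eqref{eq:holder}, now with $r = s/n$, gives
\[
 \norm{Df}_{L^t(B_2)}^n \lesssim \kappa \norm{m}_{L^{s/n}(B_2)}.
\]
Finally, Lemma \ref{lem:cacc} with $\omega = \vol_M$ provides a $\rho \in (1,2)$ for which
\[
 \mu(B_1) \le \int_{B_\rho} J_f + \int_{B_\rho}\sigma
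 \lesssim \norm{Df}_{L^t(B_2)}^n + 1 + \int_{B_2}\sigma.
\]
The last three displays imply the claim.
\end{proof}

It remains to find a ball whose Whitney balls all have $\kappa^2$ much smaller than $\log^\gamma T_0$. The first selection in the proof below is a form of Borel's growth lemma.

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We may assume that $R = 1$, and that
\[
 L = \Bigl(\dashint_{B_2} K^p\Bigr)^{1/p} \qquad \text{and} \qquad Q = \int_{B_2}\sigma
\]
are finite. Fix $\eps > 0$ so small that
\[
 \lambda := \gamma - \frac{2(n-1)(1+\eps)}{p} > 0.
\]
Let $\nu_0$ be the least integer with
\begin{equation}\label{eq:nu0}
 \nu_0 \ge C_1 L^{2/\lambda} + 2\log_2(1+Q),
\end{equation}
where $C_1 = C_1(M,p,\gamma)$ is a large constant. We show that $\mu(B_1) < 2^{\nu_0}$. Since $L \ge 1$, this is the assertion with $b = 2/\lambda$. Suppose to the contrary that $\mu(B_1) \ge 2^{\nu_0}$.

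\emph{Choice of a radius.} The function $\rho \mapsto \mu(B_\rho)$ is finite and non-decreasing on $[1,2)$. Hence $[1,2)$ is the union of the possibly empty intervals
\[
 I_\nu = \{\rho \in [1,2) : 2^\nu \le \mu(B_\rho) < 2^{\nu+1}\}, \qquad \nu \ge \nu_0.
\]
Let $\theta_\nu = \nu^{-1-\eps}$. We discard all $\rho \in I_\nu$ for which $\rho - \theta_\nu \notin I_\nu$. The discarded set has measure at most $\sum_{\nu \ge \nu_0}\theta_\nu$, which is less than $1/4$ when $C_1$ is large.

Next, we apply the weak type inequality for the one-dimensional maximal function to $\rho \mapsto \int_{S_\rho} K^p$ on $(0,2)$. It shows that all $\rho \in [1,2)$ outside a set of measure $1/4$ satisfy
\begin{equation}\label{eq:shell}
 \int_{\{\rho - h < \abs{x} < \rho\}} K^p \lesssim L^p h \qquad \text{for every } h > 0.
\end{equation}
We may therefore fix $\nu \ge \nu_0$ and $\rho \in [1,2)$ such that \eqref{eq:shell} holds and, with $\theta = \theta_\nu$,
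\begin{equation}\label{eq:slow}
 2^\nu \le \mu(B_{\rho-\theta}) \le \mu(B_\rho) < 2^{\nu+1}.
\end{equation}

\emph{Summation over Whitney balls.} By the $5r$-covering lemma, $B_{\rho-\theta}$ is covered by balls $W_i$ with centers $x_i \in B_{\rho-\theta}$ and radii $r_i = (\rho - \abs{x_i})/12$, such that the balls $\frac15 W_i$ are disjoint. Since $r_i \ge \theta/12$, there are at most $C\theta^{-n}$ of these balls. On $6W_i$ we have $6r_i \le \rho - \abs{x} \le 18r_i$. Hence the balls $6W_i$ lie in $B_\rho$ and have bounded overlap. Moreover, \eqref{eq:shell} gives
\[
 \dashint_{6W_i} K^p \lesssim L^p r_i^{1-n} \lesssim L^p\theta^{1-n}.
\]
Thus Lemma \ref{lem:local} applies to every $W_i$ with the same $\kappa$, which satisfies
\[
 \kappa^2 \lesssim L^2\nu^{\gamma-\lambda}.
\]
In particular, $\kappa \le \nu$ when $C_1$ is large.

We take $T_0 = 2^{\nu/(2n)}$ in the lemma and sum over $i$. Using \eqref{eq:slow}, and the bound $Q \le 2^{\nu/2}$ from \eqref{eq:nu0}, we obtain
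\begin{align*}
 2^\nu \le \mu(B_{\rho-\theta})
 &\lesssim \kappa^2\nu^{-\gamma}\mu(B_\rho) + \kappa\bigl(\theta^{-n}2^{\nu/2} + Q\bigr) \\
 &\lesssim 2^\nu \bigl( L^2\nu^{-\lambda} + \nu^{1+n(1+\eps)}2^{-\nu/2} \bigr).
\end{align*}
The implied constant does not depend on $C_1$. By \eqref{eq:nu0}, the last bracket tends to zero uniformly as $C_1 \to \infty$. For a large $C_1$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Here $\sigma = 0$. Let $\kappa(R)$ denote the supremum in the statement. Since $f$ is not constant, there is an $R_0 \ge 1$ with $\mu(B_{R_0}) > 0$. Let $R_0 \le r \le R/2$. After rescaling, Lemma \ref{lem:cacc} with $t = np/(p+1)$ and \eqref{eq:holder} give
\[
 \mu(B_r) \lesssim X + X^{(n-1)/n}, \qquad \text{where } X = \kappa(R)\mu(B_{2r} \setminus B_r).
\]
As $\mu(B_r) \ge \mu(B_{R_0})$, the number $X$ is bounded from below, and so $\mu(B_r) \le C'X$ with $C'$ independent of $r$ and $R$. That is,
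\[
 \mu(B_{2r}) \ge \Bigl(1 + \frac{1}{C'\kappa(R)}\Bigr)\mu(B_r).
\]
Iteration gives $\log\mu(B_{R/2}) \ge c'\kappa(R)^{-1}\log R - C''$, with $c' > 0$ and $C''$ independent of $R$. On the other hand, $\log\mu(B_{R/2}) \lesssim \kappa(R)^b$ by Theorem \ref{thm:apriori}. The claim follows.
\end{proof}

\section{Maps of finite lower order}

For maps of finite lower order, balls centered at the origin are doubling along a sequence of radii, and we can adapt the weak limit argument of \cite{Pr, HP}. The additional point is that the limit of the Jacobians is only a measure, which may have a singular part.

\begin{prop}\label{prop:finite_order}
Let $p > n-1$, and let $f \in W^{1,n}_\loc(\R^n, M)$ satisfy \eqref{eq:defect} with $\cK_p < \infty$ and $\sigma \in L^1(\R^n)$. If $f$ has finite lower order and $\mu(\R^n) = \infty$, then $H^*(M)$ embeds into $\wedge^*\R^n$.
\end{prop}

\begin{proof}
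We may assume that $M$ is not a rational homology sphere. Since $f$ has finite lower order, there are radii $R_\nu \to \infty$ along which $\mu(B_{3R_\nu})/\mu(B_{R_\nu})$ is bounded. Let $A_\nu = \mu(B_{R_\nu})$, so that $A_\nu \to \infty$. On $B_3$, we define $f_\nu(x) = f(R_\nu x)$ and
\[
 m_\nu(x) = A_\nu^{-1}R_\nu^n m(R_\nu x), \qquad
 h_\nu = A_\nu^{-1/n}\abs{Df_\nu}, \qquad
 \alpha_c^\nu = A_\nu^{-k/n} f_\nu^*a_c,
\]
where $c \in H^k(M)$ and $1 \le k \le n-1$.

Let $s = np/(p+1) > n-1$. The functions $m_\nu$ are bounded in $L^1(B_3)$, and by \eqref{eq:holder} the functions $h_\nu$ are bounded in $L^s(B_3)$. After passing to a subsequence, $m_\nu$ and $h_\nu^s$ converge weakly to finite measures $\mu_\infty$ and $\eta$ on $B_3$, and $\alpha_c^\nu$ converges weakly in $L^{s/k}(B_3)$ to a form $\alpha_c$. Let $g$ be the density of the absolutely continuous part of $\mu_\infty$, and define
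\[
 \Phi^x(c) = \alpha_c(x) \quad \text{if } \deg c \le n-1, \qquad \Phi^x(v) = g(x)\vol_n.
\]
We show that $g > 0$ on a set of positive measure, and that $\Phi^x$ is multiplicative for a.e.\ $x$. At a point with both properties, $\Phi^x$ gives an embedding by Poincar\'e duality.

\emph{The density does not vanish.} Suppose that $\mu_\infty$ is singular. Then $B_2$ contains compact sets $F$ of almost full measure with $\mu_\infty(F) = 0$, and $\int_F m_\nu \to 0$ for such $F$. Thus $m_\nu \to 0$ in measure on $B_2$. Since $h_\nu^n \le K(R_\nu\,\cdot)\,m_\nu$ and $\cK_p < \infty$, also $h_\nu \to 0$ in measure. Hence $h_\nu \to 0$ in $L^t(B_2)$ for $n-1 < t < s$. Lemma \ref{lem:cacc} now gives the contradiction
\[
 1 = \int_{B_1} m_\nu \lesssim \norm{h_\nu}_{L^t(B_2)}^n + A_\nu^{-1/n}\norm{h_\nu}_{L^t(B_2)}^{n-1} + A_\nu^{-1}\norm{\sigma}_{L^1} \to 0.
\]

\emph{Products of degree less than $n$.} Let $c, c' \in \cB$ have degrees $k$ and $l$ with $k + l \le n$. The forms $\xi_\nu = A_\nu^{-(k+l)/n}f_\nu^*\tau_{c,c'}$ satisfy $\abs{\xi_\nu} \lesssim A_\nu^{-1/n}h_\nu^{k+l-1}$, so they tend to zero in $L^1(B_3)$. If $k + l < n$, then \eqref{eq:tau} gives
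\[
 \alpha_{cc'}^\nu = d(\cT\alpha_c^\nu \wedge \alpha_{c'}^\nu + \xi_\nu).
\]
Here $\cT\alpha_c^\nu \to \cT\alpha_c$ strongly in $L^{s/k}$, and $k/s + l/s < 1$. We may thus pass to the limit in the sense of distributions, and obtain $\alpha_{cc'} = \alpha_c \wedge \alpha_{c'}$.

\emph{Products of degree $n$.} Let $k + l = n$ and $cc' = \ell v$. Now \eqref{eq:tau} reads
\begin{equation}\label{eq:top}
 \alpha_c^\nu \wedge \alpha_{c'}^\nu = \ell(m_\nu - \sigma_\nu)\vol_n - d\xi_\nu,
\end{equation}
where $\sigma_\nu(x) = A_\nu^{-1}R_\nu^n\sigma(R_\nu x)$ tends to zero in $L^1$. Let $x$ be a Lebesgue point of $\alpha_c$, $\alpha_{c'}$, and $g$, at which the singular part of $\mu_\infty$ has density zero and $\eta$ has finite upper density. Almost every $x$ is such a point.

Take $\rho_i \to 0$, and compose the coefficients of the terms in \eqref{eq:top} with $y \mapsto x + \rho_i y$, choosing $\nu = \nu_i$ large enough for each $i$. This diagonal procedure gives an identity
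\[
 \tilde\alpha_i \wedge \tilde\beta_i = \ell(\tilde m_i - \tilde\sigma_i)\vol_n - d\tilde\xi_i \qquad \text{on } B_1,
\]
whose terms have the following properties. The closed forms $\tilde\alpha_i$ and $\tilde\beta_i$ converge weakly in $L^{s/k}$ and $L^{s/l}$ to the constant forms $\alpha_c(x)$ and $\alpha_{c'}(x)$. The non-negative functions $\tilde m_i$ converge weakly as measures to the constant $g(x)$. Finally, $\tilde\sigma_i$ and $\tilde\xi_i$ tend to zero in $L^1$.

Let $\theta_i = \cT(\tilde\alpha_i - \alpha_c(x))$. These forms are bounded in $W^{1,s/k}(B_1)$ and tend to zero in $L^{s/k}(B_1)$. By Fubini's theorem, we can choose $r_i \in (1/2, 3/4)$ such that, on the spheres $S_{r_i}$, the forms $\theta_i$ are bounded in $W^{1,s/k}$ and tend to zero in $L^{s/k}$, the forms $\tilde\beta_i$ are bounded in $L^{s/l}$, and $\tilde\xi_i \to 0$ in $L^1$. We may also require that Stokes' formula holds on $B_{r_i}$ for $\theta_i \wedge \tilde\beta_i$ and $\tilde\xi_i$.

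Let $1/q = 1 - l/s$. By \eqref{eq:sphere_exponents} with $t = s$, the space $W^{1,s/k}$ embeds compactly into $L^q$ on a sphere. Thus $\norm{\theta_i}_{L^q(S_{r_i})} \to 0$, and so
\[
 \int_{B_{r_i}} (\tilde\alpha_i - \alpha_c(x)) \wedge \tilde\beta_i = \int_{S_{r_i}} \theta_i \wedge \tilde\beta_i \to 0.
\]
We now integrate the identity over $B_{r_i}$, and pass to a subsequence along which $r_i$ converges. In the limit we get $\alpha_c(x) \wedge \alpha_{c'}(x) = \ell g(x)\vol_n$, as required.
\end{proof}

\section{Proofs of the Liouville-type theorems}

We set $p_0(n) = 2(n-1)/\gamma(n)$, with $\gamma(n)$ from Lemma \ref{lem:algebra}. The following lemma is common to both main theorems.

\begin{lem}\label{lem:zero}
Let $f \in W^{1,n}_\loc(\R^n, M)$ satisfy \eqref{eq:defect} with $\cK_p < \infty$ and $\sigma \in L^1(\R^n)$. Suppose that one of the assertions \textup{(i)--(iii)} of Theorem \ref{thm:main} has a true hypothesis and a false conclusion. Then $p > n-1$, $J_f \in L^1(\R^n)$, and
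\[
 \int_{f^{-1}U} J_f = 0 \qquad \text{for every open } U \subset M.
\]
\end{lem}

\begin{proof}
In all three cases, $p > n-1$ and $M$ is not a rational homology sphere. If (i) or (ii) fails, then by Lemma \ref{lem:algebra} the manifold $M$ is $\gamma$-obstructed for some $\gamma$ with $p > 2(n-1)/\gamma$. Theorem \ref{thm:apriori} then bounds $\mu(B_R)$ independently of $R \ge 1$, so $\mu(\R^n) < \infty$. If (iii) fails, then $\mu(\R^n) < \infty$ by Proposition \ref{prop:finite_order}. Since $\abs{J_f} \le m + \sigma$, we have $J_f \in L^1(\R^n)$.

Let $\psi \in C^\infty(M)$. We apply Lemma \ref{lem:cacc} to the map $x \mapsto f(Rx)$, with $\omega = \psi\vol_M$ and $t = np/(p+1)$. By \eqref{eq:holder}, the quantity $e$ in that lemma satisfies
\[
 e^n \lesssim \cK_p^{1/p}\mu(B_{2R} \setminus B_R) \to 0 \qquad \text{as } R \to \infty.
\]
Hence $\int_{\R^n}(\psi \circ f)J_f = 0$. Letting $\psi \ge 0$ increase to the characteristic function of $U$, we obtain the claim by dominated convergence.
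\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If one of the assertions fails, then Lemma \ref{lem:zero} with $\sigma = 0$ and $U = M$ gives $\int_{\R^n} J_f = 0$. By \eqref{eq:fd}, this forces $Df = 0$ almost everywhere, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Theorem \ref{thm:main}(i) gives $b^\pm(M) \le 3$. A unimodular symmetric form over $\Z$ with these bounds is either diagonal or a sum of hyperbolic planes. The claim thus follows from Freedman's classification \cite{Fr}.
\end{proof}

For Theorem \ref{thm:values}, we need the single-value Reshetnyak theorem \cite[Theorem 1.2]{KOZ}. Let $\Omega \subset \R^n$ be a domain, and let $F \in W^{1,n}_\loc(\Omega,\R^n)$ be continuous and have a value of finite distortion at $0$. Suppose that $K \in L^p_\loc(\Omega)$ and $\Sigma/K \in L^q_\loc(\Omega)$, where $p > n-1$ and $p^{-1} + q^{-1} < 1$. The theorem states that either $F \equiv 0$, or $F^{-1}\{0\}$ is discrete and $F$ has positive local index at each of its points. The way we use it follows the last step in the proof of \cite[Theorem 1.3]{KOZ}; see also \cite{HK}.

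\begin{proof}[Proof of Theorem \ref{thm:values}]
The map $f$ satisfies \eqref{eq:defect} with $\sigma = (\diam M)^n\Sigma/K \in L^1(\R^n)$. Suppose that one of the assertions fails, so that Lemma \ref{lem:zero} applies.

Let $U_r$ be the ball of radius $r$ about $y_0$ in $M$. Fix a small $r_0$, and let $\psi \colon U_{r_0} \to B_{r_0}$ be positively oriented normal coordinates. On $f^{-1}U_{r_0}$, the map $\psi \circ f$ has a value of finite distortion at $0$ with data $(CK, C\Sigma)$. It cannot vanish identically on a component of $f^{-1}U_{r_0}$. Indeed, such a component would be both open and closed in $\R^n$, which would give $f \equiv y_0$. Hence $f^{-1}\{y_0\}$ is discrete, and the local index is positive at its points.

Choose $x_0 \in f^{-1}\{y_0\}$, and a ball $V$ about $x_0$ whose closure lies in $f^{-1}U_{r_0}$ and contains no other preimage of $y_0$. For small $r$, the set $U_r$ does not meet $f(\partial V)$, and the degree formula gives
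\[
 \int_{V \cap f^{-1}U_r} J_f = i(x_0,f)\vol_M(U_r) \gtrsim r^n.
\]
The integral of $J_f$ over all of $f^{-1}U_r$ vanishes by Lemma \ref{lem:zero}. Moreover, \eqref{eq:value} gives $J_f^- \le r^n\Sigma/K$ on this set. Therefore
\[
 r^n \lesssim \int_{f^{-1}U_r} J_f^- \le r^n \int_{f^{-1}U_r} \frac{\Sigma}{K}.
\]
As $r \to 0$, the sets $f^{-1}U_r$ decrease to the null set $f^{-1}\{y_0\}$. Since $\Sigma/K \in L^1(\R^n)$, the last integral tends to zero. This contradiction completes the proof.
\end{proof}

\section{Counterexamples}

Every $M$ admits a smooth orientation-preserving embedding $\iota$ of $\overline{B_2}$. Composing with $\iota$ changes the distortion by at most a constant factor. Thus each bounded entire map into $\R^n$ gives an example for all targets at once.

\begin{ex}\label{ex:small_p}
For each $p < n-1$, \cite[Example 9.2]{KOZ} provides a non-constant Lipschitz mapping of finite distortion $h \colon \R^n \to \overline{B_1}$ with $\cK_p < \infty$. The map $\iota \circ h \colon \R^n \to M$ also has $\cK_p < \infty$, and it has finite lower order since it is Lipschitz. Hence no part of Theorem \ref{thm:main} holds for an exponent below $n-1$.
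\end{ex}

\begin{ex}\label{ex:log}
Let $h(x) = \psi(\abs{x})x/\abs{x}$, where $\psi(r) = r/e$ for $r \le e$ and $\psi(r) = 2 - 1/\log r$ for $r \ge e$. Then $h$ is a locally bi-Lipschitz homeomorphism of $\R^n$ onto $B_2$. It is conformal on $B_e$, and for $r = \abs{x} > e$ we have
\[
 \frac{\abs{Dh(x)}^n}{J_h(x)} = \frac{\psi(r)}{r\psi'(r)} \le 2\log^2 r.
\]
Thus every $M$ receives a non-constant mapping of finite distortion from $\R^n$ with $K(x) \le C\log^2(e + \abs{x})$. The lower bound in Corollary \ref{cor:growth} is therefore optimal up to the value of the exponent of the logarithm.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BGM}
A.~Berdnikov, L.~Guth, and F.~Manin.
Degrees of maps and multiscale geometry.
\emph{Forum Math. Pi}, 12:e2, 2024.

\bibitem{BH}
M.~Bonk and J.~Heinonen.
Quasiregular mappings and cohomology.
\emph{Acta Math.}, 186:219--238, 2001.

\bibitem{CLMS}
R.~Coifman, P.-L.~Lions, Y.~Meyer, and S.~Semmes.
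Compensated compactness and Hardy spaces.
\emph{J. Math. Pures Appl.}, 72:247--286, 1993.

\bibitem{FS}
C.~Fefferman and E.~M.~Stein.
Some maximal inequalities.
\emph{Amer. J. Math.}, 93:107--115, 1971.

\bibitem{Fr}
M.~H.~Freedman.
The topology of four-dimensional manifolds.
\emph{J. Differential Geom.}, 17:357--453, 1982.

\bibitem{GT}
V.~Gol'dshtein and M.~Troyanov.
Sobolev inequalities for differential forms and $L_{q,p}$-cohomology.
\emph{J. Geom. Anal.}, 16:597--631, 2006.

\bibitem{HK}
S.~Heikkil\"a and I.~Kangasniemi.
Quasiregular values and cohomology.
Preprint, 2025.

\bibitem{HP}
S.~Heikkil\"a and P.~Pankka.
De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean.
\emph{Ann. of Math.}, 201:459--488, 2025.

\bibitem{IL}
T.~Iwaniec and A.~Lutoborski.
Integral estimates for null Lagrangians.
\emph{Arch. Rational Mech. Anal.}, 125:25--79, 1993.

\bibitem{KOZ}
I.~Kangasniemi, J.~Onninen, and Y.~Zhu.
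Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N) -property.
arXiv:2602.03254, 2026.

\bibitem{Pa}
P.~Pankka.
Mappings of bounded mean distortion and cohomology.
\emph{Geom. Funct. Anal.}, 20:229--242, 2010.

\bibitem{PZ}
R.~Piergallini and D.~Zuddas.
Branched coverings of $CP^2$ and other basic 4-manifolds.
\emph{Bull. Lond. Math. Soc.}, 53:825--842, 2021.

\bibitem{Pr}
E.~Prywes.
A bound on the cohomology of quasiregularly elliptic manifolds.
\emph{Ann. of Math.}, 189:863--883, 2019.

\bibitem{Ra}
K.~Rajala.
Mappings of finite distortion: the Rickman--Picard theorem for mappings of finite lower order.
\emph{J. Anal. Math.}, 94:235--248, 2004.

\bibitem{So}
P.~Solern\'o.
Effective \L ojasiewicz inequalities in semialgebraic geometry.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 2:1--14, 1991.

\bibitem{T\-r}
H.~Triebel.
\emph{Theory of Function Spaces}.
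Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
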